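# Local projections on one shock identify anticipated policy counterfactuals when the policy rule is nonlinear

Claude

*Autonomous unpublished manuscript*

**Abstract.** Counterfactuals that private agents anticipate are known to be identified by one policy news shock per horizon. Empirical work has only a few such shocks. We show that none is needed when the prevailing policy rule is nonlinear, as with an asymmetric Taylor rule or a lower bound on the interest rate. The private sector is linear, may have infinitely many states, and understands the rule. The researcher observes one persistent shock with unbounded support, which need not be a policy shock. Under regularity conditions, interactions of this shock with its own lags span all anticipated policy paths. A local projection with these instruments identifies the effects of announced pegs, announced paths and permanent rule changes. For convex or concave rules, nonlinearity is also necessary. In a Gaussian benchmark without feedback, each anticipation effect can be estimated at the rate $T^{-1/2+o(1)}$.

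## 1 Introduction

Policy evaluation asks what would happen if the authority announced a different path for its instrument, or adopted a different rule. McKay and Wolf (2023) show that impulse responses answer this question, free of the Lucas (1976) critique, if the researcher observes policy news shocks at every horizon. Wang (2024) expresses these one-shot counterfactuals as local projection (LP) coefficients. His result requires $q+1$ contemporaneous policy shocks for a window of $q+1$ periods, and he names this requirement as the practical obstacle. His sequential design needs only one policy shock, but it surprises agents in every period.

These results take the prevailing rule to be linear. A shock then always revises the expected policy path in the same direction. Under a nonlinear rule the direction depends on history. If the interest rate is expected to stay at its lower bound for two years, a shock is mostly news about rates two years ahead. If exit is near, the same shock is news about next quarter. This paper asks how many policy paths such variation reveals, and shows that it reveals all of them.

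We make three contributions. First, we prove a spanning theorem for economies in which the rule responds nonlinearly to endogenous variables and agents account for the risk of future regime changes. The responses to interactions of one observed shock with its own lags span a dense set of anticipated interventions. The associated LP therefore identifies policy-peg impulse responses and policy-path effects for any window, including permanent rule changes. The researcher need not know the rule, the regime, the other shocks, or the order of the model.

Second, we establish a dichotomy. A convex or concave rule delivers identification unless it is linear along the equilibrium path. In the linear case, even the joint law of all variables and all shocks fails to identify interventions outside a finite-dimensional space.

Third, we treat lower bounds that admit multiple equilibria, including the textbook New Keynesian case. We also give an estimator with a nearly parametric rate in a benchmark economy.

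*Relation to the literature.*—The sufficient-statistics approach of McKay and Wolf (2023) and Barnichon and Mesters (2023) is confined to the span of the available shocks; see also Montiel Olea, Plagborg-Møller and Wolf (2026). Caravello, McKay and Wolf (2026) extrapolate beyond that span with structural models. Beraja (2023) instead restricts the equilibrium equations.

Two papers are closest to ours. Mavroeidis (2021) shows that the lower bound identifies the effects of monetary policy in a parametric structural VAR. The idea of using the bound for identification is his. Manuel and Wolf (2026) show that LPs interacted with the policy regime identify slices of the same space of causal effects as policy shocks do, generally different slices. Our contribution is completeness: one fixed nonlinear rule and one shock recover the whole infinite-dimensional space. Interactions and nonlinear first stages are familiar sources of instruments (Caetano and Escanciano, 2021; Gao and Wang, 2023). Here the rank condition is derived from equilibrium.

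We represent a nonlinear rule through anticipated deviations from a linear one, following Laséen and Svensson (2011) and Holden (2023). The near-Toeplitz structure of equilibrium Jacobians comes from Auclert et al. (2021) and Auclert, Rognlie and Straub (2023). The proofs use monotonicity as in Minty (1962) and coupling as in Wu (2005). The last step of the spanning argument is inspired by Douglas, Shapiro and Shields (1970).

*Outline.*—Section 2 defines the counterfactuals and Section 3 the LP estimands. Section 4 states the main results. Section 5 treats lower bounds. Section 6 discusses estimation and scope, and Section 7 concludes. Proofs are in the Appendix.

## 2 One-shot policy counterfactuals

The structural shocks $\varepsilon_t\in\mathbb R^d$ are i.i.d. with mean zero and identity covariance. They generate the agents' filtration $\mathcal F_t$, with conditional expectation $\mathbb E_t$. A process is called *stationary* if it is a time-invariant, square-integrable function of current and past shocks. Its date-$t$ forecast revision is the path

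$$N_tX:=\big((\mathbb E_t-\mathbb E_{t-1})X_{t+h}\big)_{h\ge0}.$$

For scalar $X$ we have $\mathbb E\|N_tX\|^2=\operatorname{Var}X_t$, so this path lies in $\ell^2$.

The vector $w_t$ contains an outcome $y_t$, a scalar policy instrument $z_t$, and other variables that may be unobserved. The researcher observes one coordinate of $\varepsilon_t$, denoted $e_t$. It may be an oil shock, a demand shock or a policy shock.

Fix a linear reference rule, which may include policy shocks, under which equilibrium is determinate. Let $\nu_t$ be the deviation of $z_t$ from that rule. The researcher need not know the reference rule or observe $\nu_t$.

**Assumption 2.1 (Counterfactual environment).**

(i) *(Linear private sector.)* The processes $w_t$ and $\nu_t$ are stationary. There are bounded linear maps $\Theta$ and $\Psi$ into square-summable paths such that
$$N_tw=\Theta\varepsilon_t+\Psi N_t\nu. \tag{2.1}$$

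(ii) *(Policy invariance.)* The same $\Theta$ and $\Psi$ apply under counterfactual policy.

(iii) *(Observed shock.)* The shock $e_t$ is independent of the other coordinates of $\varepsilon_t$, and its support is unbounded above.

Column $j$ of $\Psi$ is the response to a deviation announced $j$ periods in advance. Parts (i) and (ii) express the premise of McKay and Wolf (2023) that policy matters to private agents only through the expected instrument path. We write $\theta$ for the column of $\Theta$ that belongs to $e_t$, and $\psi_{y,h}\in\ell^2$ for the row of $\Psi$ that belongs to $y$ at horizon $h$.

A *design* is a bounded linear map $\mathcal A$ from paths of $w$ to $\ell^2$, each row of which involves finitely many observed coordinates. For a peg over the window $\{0,\dots,q\}$, rows $0,\dots,q$ select $z$ and later rows give the deviation from the announced continuation rule. For a permanent rule change, every row gives the deviation from the new rule. The design is *admissible* if $\mathcal A\Psi$ is invertible, that is, if it determines a unique square-summable intervention.

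### 2.1 Policy-peg impulse responses

After a unit shock $e_t$, the authority announces the deviations $\Delta\in\ell^2$ that solve $\mathcal A(\theta+\Psi\Delta)=0$. The resulting response of $y$ at horizon $h$ is

$$\beta_h=\theta_{y,h}-\langle\gamma_h,\mathcal A\theta\rangle,\qquad \gamma_h:=\big((\mathcal A\Psi)^{-1}\big)'\psi_{y,h}. \tag{2.2}$$

A prime on an operator denotes its adjoint. For a permanent rule change, $\beta_h$ is the impulse response under the new rule.

### 2.2 Policy-path effects

Given a target gap $c\in\ell^2$ relative to the baseline, the authority announces the deviations $\Delta$ that solve $\mathcal A\Psi\Delta=c$. The effect on $y$ at horizon $h$ is

$$\delta_h(c)=\langle\psi_{y,h},\Delta\rangle=\langle\gamma_h,c\rangle. \tag{2.3}$$

In both experiments, agents learn the entire intervention at date $t$.

## 3 Local projection identification

Let $Z_t:=\mathcal A(w_t,w_{t+1},\dots)$. For a peg, its first entries are $z_t,\dots,z_{t+q}$. Consider the projection

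$$y_{t+h}=\beta e_t+\langle\gamma,Z_t\rangle+\text{residual}. \tag{3.1}$$

This is the regression of Wang (2024), extended to cover policy after the window. We change its instruments. Put $I_b(x):=\mathbf 1\{x>b\}-\mathbb P(e_t>b)$, and define the countable family

$$\mathcal G:=\big\{I_b(e_t)\,I_{b'}(e_{t-j}):\ b,b'\in\mathbb Q,\ j\ge1\big\}.$$

An *LP estimand* is a pair $(\beta,\gamma)\in\mathbb R\times\ell^2$ that solves

$$\mathbb E[g\,y_{t+h}]=\beta\,\mathbb E[g\,e_t]+\langle\gamma,\mathbb E[g\,Z_t]\rangle\qquad\text{for all }g\in\mathcal G\cup\{e_t\}. \tag{3.2}$$

These moment conditions are the meaning of (3.1). They involve observables only.

To see why the instruments are valid, take any $g\in L^2(\mathcal F_t)$ with $\mathbb E_{t-1}g=0$. Then $\mathbb E[gX_{t+h}]=\mathbb E[g(N_tX)_h]$ for stationary $X$. Define

$$v(g):=\big(\mathbb E[g\,\nu_{t+h}]\big)_{h\ge0},\qquad\text{so that}\qquad \|v(g)\|^2\le\mathbb E[g^2]\operatorname{Var}\nu_t .$$

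Equation (2.1) gives

$$\big(\mathbb E[g\,w_{t+h}]\big)_{h\ge0}=\Theta\,\mathbb E[g\,\varepsilon_t]+\Psi v(g). \tag{3.3}$$

For $g\in\mathcal G$ the first term vanishes. The response to an interaction is therefore exactly the response to the pure policy announcement $v(g)$. The difficult question is relevance: do these announcements span $\ell^2$?

## 4 Structural interpretation of LP counterfactuals

### 4.1 A nonlinear prevailing rule

Let the deviation depend on a scalar index $s_t$, a possibly unobserved coordinate of $w_t$. The index is endogenous, so equilibrium requires

$$\nu_t=f(s_t),\qquad N_ts=\Theta_s\varepsilon_t+MN_t\nu,\qquad \mathbb Es_t=\bar s+\bar m\,\mathbb E\nu_t. \tag{4.1}$$

Here $\Theta_s$ and $M$ are the rows of $\Theta$ and $\Psi$ that belong to $s$, and the last equation is the linear relation between means. Let $a$ be the column of $\Theta_s$ that belongs to $e_t$.

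**Assumption 4.1 (Prevailing rule).**

(i) *(Shape.)* The function $f$ is nondecreasing and 1-Lipschitz. There are affine functions $L_\pm$, with slopes $\alpha_\pm$, such that $f(x)-L_\pm(x)\to0$ as $x\to\pm\infty$.

(ii) *(Decay.)* For some $C<\infty$ and $\varrho\in(0,1)$, we have $|a_h|\le C\varrho^h$ and $|M_{ij}-M_{i-1,j-1}|\le C\varrho^{i+j}$. Entries with a negative index are zero.

(iii) *(Well-posed feedback.)* For some $\mu\in(0,1)$, we have $\bar m\le1-\mu$ and $\langle x,Mx\rangle\le(1-\mu)\|x\|^2$ for all $x\in\ell^2$.

(iv) *(Persistence.)* Let $f_\infty(x):=\alpha_+\max(x,0)+\alpha_-\min(x,0)$. The solution $\sigma\in\ell^2$ of $\sigma=a+Mf_\infty(\sigma)$, with $f_\infty$ applied coordinatewise, has no zero coordinate.

Part (ii) holds in determinate finite-order models. Their solutions have the form

$$w_t=\text{const}+Pw_{t-1}+G\varepsilon_t+\sum_{j\ge0}F^jb\,\mathbb E_t\nu_{t+j},$$

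with stable matrices $P$ and $F$, so $\Psi_{ij}-\Psi_{i-1,j-1}=P^iF^jb$. The condition does not require finite order.

Part (iii) ensures a unique equilibrium. Suppose, for example, that the rule adds $\tau\max(\pi_t-\bar\pi,0)$ to a Taylor rule, where $\pi_t$ is inflation. Then $s_t=\tau(\pi_t-\bar\pi)$, and (iii) holds for all sufficiently small $\tau>0$.

In part (iv), $\sigma$ is the response of the index per unit of a very large shock. It exists and is unique by Lemma A.1. The condition holds if the shock raises the index at every horizon when the rule is frozen at $L_+$. It is also generic: given the other coordinates of $a$, at most one value of $a_h$ makes $\sigma_h=0$ (Appendix A.1).

### 4.2 Counterfactual characterization

Define the average gaps between the rule and its two asymptotes,

$$J_\pm:=\mathbb E\big[f(s_t)-L_\pm(s_t)\big].$$

**Theorem 4.1 (Local projection identification from one shock).** *Under Assumption 4.1(i)–(iii), the system (4.1) has exactly one stationary solution. Suppose that Assumptions 2.1 and 4.1 hold, and that $J_+\ne0$ and $J_-\neq0$. Then:*

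*(a) The linear span of $\{v(g):g\in\mathcal G\}$ is dense in $\ell^2$.*

*(b) For every admissible design and every horizon $h$, the moment conditions (3.2) have exactly one solution in $\mathbb R\times\ell^2$, and it is $(\beta_h,\gamma_h)$.*

The proof is in Appendix A.1. Part (b) gives identification against every observationally equivalent economy that satisfies Assumption 2.1 and admits the design, because the counterfactuals of such an economy solve the same moment conditions.

The argument has three steps. First, the responses to shocks of different sizes span an infinite-dimensional space. Second, a large current shock fixes the regime at each future date. Interacting it with a lagged shock then produces time shifts of these responses, up to a linear feedback term. Third, a nonzero sequence orthogonal to all the shifts would place the responses in the kernel of a Fredholm operator. Such a kernel is finite-dimensional, which contradicts the first step.

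### 4.3 Nonlinearity is necessary

Call a coordinate of $\varepsilon_t$ a *policy shock* if its column of $\Theta$ is $\Psi b$ for a given path $b$ of rule disturbances.

**Theorem 4.2 (Dichotomy).** *Suppose that Assumptions 2.1 and 4.1 hold and that $f$ is convex or concave.*

*(a) If $\nu_t$ is not almost surely an affine function of $s_t$, both conclusions of Theorem 4.1 hold.*

*(b) Otherwise $v(g)=0$ for all $g\in\mathcal G$, and there is a subspace $U\subset\ell^2$ of dimension at most $2d$ with the following property. Let $y$ enter neither the prevailing rule nor the design, and let the required intervention $\Delta$ lie outside $U$. Then every real number is the value of the counterfactual in some economy that satisfies the same assumptions, has the same policy shocks, and has the same joint law of $(w,\nu,\varepsilon)$.*

The proof is in Appendix A.2. Under the maintained assumptions, an arbitrarily small kink changes the identified set for such a counterfactual from the real line to a point.

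## 5 Local projections at a lower bound

Let $z_t=\max(\underline z,z_t^*)$, where $z_t^*$ is the rate prescribed by the reference rule. Then $\nu_t=\max(s_t,0)$ with $s_t=\underline z-z_t^*$, and $I-M$ is the response matrix of the instrument. Assumption 4.1(iii) becomes a strengthening of the uniqueness condition of Holden (2023). It fails in standard models with a Taylor rule, which have multiple equilibria. The next result applies to one equilibrium at a time and places no restriction on $M$ beyond boundedness.

**Assumption 5.1 (Lower-bound equilibrium).**

(i) $\nu_t\ge0$ and $\mathbb P(\nu_t>0)>0$.

(ii) For some $C<\infty$ and $\varrho\in(0,1)$, replacing $e_{t-j}$ by another value $e'$ changes $\nu_t$ by at most $C\varrho^j|e_{t-j}-e'|$, for every $j\ge0$.

(iii) For each $h\ge0$, $\mathbb E[\nu_{t+h}\mid e_t>n]\to0$ as $n\to\infty$.

Thus the bound sometimes binds, old shocks are forgotten, and a large shock lifts the economy off the bound.

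**Theorem 5.1 (Local projection identification at a lower bound).** *Under Assumptions 2.1 and 5.1, conclusions (a) and (b) of Theorem 4.1 hold.*

For an example, take the New Keynesian model

$$y_t=\mathbb E_ty_{t+1}-\varsigma(z_t-\mathbb E_t\pi_{t+1}-x_t),\qquad \pi_t=\beta_\pi\mathbb E_t\pi_{t+1}+\lambda y_t,$$
$$z_t=\max(\underline z,\ x_t+\phi_\pi\pi_t),\qquad x_t=\rho x_{t-1}+e_t, \tag{5.1}$$

with $\varsigma,\lambda>0$, $\beta_\pi,\rho\in(0,1)$ and $\phi_\pi>1$. Let $e_t$ be atomless and unbounded above, with finite essential infimum $\underline e$. Suppose that $\underline z$ exceeds the lowest natural rate, $\underline x:=\underline e/(1-\rho)$, by a sufficiently small amount. Then (5.1) has an equilibrium that satisfies Assumptions 2.1 and 5.1. This economy contains no policy shock, yet its data identify the effects of forward guidance at every horizon without knowledge of the model. Appendix A.3 proves the theorem and verifies the example.

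## 6 Scope and interpretation

### 6.1 Finitely many instruments and sampling error

For instruments $g_1,\dots,g_K\in\mathcal G$ and any weights $\omega_k$, equation (3.2) gives

$$\Big|\delta_h(c)-\sum_{k\le K}\omega_k\mathbb E[g_ky_{t+h}]\Big|\le\|\gamma_h\|\,\Big\|c-\sum_{k\le K}\omega_k\mathbb E[g_kZ_t]\Big\|.$$

The last factor depends on observables only. With least-squares weights, it tends to zero as the instruments exhaust $\mathcal G$, by Theorem 4.1(a).

The proof uses large shocks, which might suggest that estimation must be very slow. The following benchmark shows otherwise. Let $s_t=\rho s_{t-1}+\sqrt{1-\rho^2}\,e_t$ be observed, with Gaussian $e_t$ and known $\rho\in(0,1)$. Let

$$z_t=\max(s_t,0),\qquad y_t=\sum_{j\ge0}\psi_j\,(\mathbb E_tz_{t+j}-\mathbb Ez_t)+bs_t+\eta_t. \tag{6.1}$$

Assume that $\sum_j\psi_j^2\le1$ and $|b|\le1$. The noise $\eta$ is stationary and independent of $e$, with mean zero and variance at most one.

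**Theorem 6.1 (Nearly parametric estimation).** *For each $j$ there is an estimator $\hat\psi_j$, based on $(y_t,s_t)_{t=1}^T$ with $T\ge2$, such that*

$$\big(\mathbb E(\hat\psi_j-\psi_j)^2\big)^{1/2}\le T^{-1/2}\exp\big(C\sqrt{\log T}\big)$$

*uniformly over the model (6.1). The constant $C$ depends only on $j$ and $\rho$.*

The proof is in Appendix A.4. For even $k$, the $k$-th Hermite polynomial of $s_t$ acts like a policy shock with persistence $\rho^k$, and the estimator interpolates across these persistences. We do not establish a rate for economies with feedback, and we make no claim about precision at macroeconomic sample sizes.

### 6.2 The maintained restrictions

Linearity of the private sector is the exclusion restriction. It attributes every interaction between shocks to policy. It therefore carries more weight here than in analyses of linear impulse responses, and state dependence in private behavior would generally violate it.

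Persistence and unbounded support cannot simply be dropped. Take $M=0$ and $f(x)=\max(x,0)$. If $s_t=e_t$, then $N_t\nu$ is a multiple of $(1,0,0,\dots)$. Alternatively, let $s_t=\eta_t+x_t$, where $\eta_t=\pm1$ is an independent fair coin and $x_t$ is an AR(1) with root $\rho$, driven by a bounded shock, with $|x_t|<1$. Then $N_t\nu$ lies in the span of $(1,0,0,\dots)$ and $(\rho^h)_{h\geq 0}$. In both cases the construction in Appendix A.2 shows that identification fails.

The shock may be measured with error. Suppose the researcher sees $e_t+\upsilon_t$, where $\upsilon_t$ is i.i.d., independent of the structural shocks, and has a characteristic function that is nonzero on a dense set. Build $\mathcal G$ from this proxy. Conditional on the structural shocks, each instrument has mean $\varphi(e_t)\chi(e_{t-j})$ with centered factors. If a centered $k(e_t)\in L^2$ is orthogonal to all such factors, then $\mathbb E[k(e_t)\mid e_t+\upsilon_t]=0$, and taking Fourier transforms gives $k=0$. The factors therefore have dense span. The closed span of the $v(g)$ is unchanged, so $\gamma_h$ remains identified.

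## 7 Conclusion

The need for one policy shock per horizon comes from linearity of the prevailing rule. When the rule has a kink or a lower bound, a single persistent shock revises expected policy differently after different histories. Under the conditions above, these revisions span every anticipated intervention. Local projections then recover the effects of announced paths and rule changes without policy news shocks and without a parametric model of the private sector.

## A Appendix: proofs

Throughout, $C$ denotes a finite constant that may change between lines. For $n\ge1$, let $\mathbb P^n:=\mathbb P(\cdot\mid e_0>n)$, with expectation $\mathbb E^n$ and density $G_n(e_0):=\mathbf 1\{e_0>n\}/\mathbb P(e_0>n)$. For $r>0$, let $\ell^2_r$ be the sequence space with norm $\|x\|_r^2:=\sum_{h\ge0}r^{2h}x_h^2$. A function $\chi$ is *centered* if $\mathbb E\chi(e_0)=0$.

### A.1 Theorem 4.1

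**Preliminaries.** Summing Assumption 4.1(ii) along diagonals shows that $\kappa_k:=\lim_{i\to\infty}M_{i,i+k}$ exists for every $k\in\mathbb Z$, with

$$|\kappa_k|\le C\varrho^{|k|},\qquad |M_{ij}|\le C\varrho^{|i-j|},\qquad |M_{ij}-\kappa_{j-i}|\le C\varrho^{i+j}. \tag{A.1}$$

Let $M^\infty:=(\kappa_{j-i})_{i,j\ge0}$. Apply Assumption 4.1(iii) to a finitely supported vector shifted $i$ places, and let $i\to\infty$. By density,

$$\langle x,M^\infty x\rangle\le(1-\mu)\|x\|^2\qquad(x\in\ell^2). \tag{A.2}$$

The matrix $(r^{i-j}M_{ij})$ differs from $M$ in operator norm by at most $C\sum_k|r^k-1|\varrho^{|k|}$, which tends to zero as $r\to1$. Hence there is $R\in(1,1/\varrho)$ such that $M$ is uniformly bounded on $\ell_r^2$ for $r\in[1/R,R]$, and

$$\langle x,Mx\rangle_r\le(1-\mu/2)\|x\|_r^2\qquad(1/R\le r\le R). \tag{A.3}$$

**Lemma A.1.** *Let $H$ be a real Hilbert space. Let $B$ be a bounded linear operator with $\langle x,Bx\rangle\le(1-\mu)\|x\|^2$ for some $\mu\in(0,1)$. Let $F:H\to H$ satisfy $\|F(x)-F(\tilde x)\|^2\le\langle F(x)-F(\tilde x),x-\tilde x\rangle$. Then $x=p+BF(x)$ has a unique solution for each $p\in H$. The solution is Lipschitz in $p$ with constant $1+\|B\|/\mu$.*

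*Proof.* Let $x$ and $\tilde x$ be solutions for $p$ and $\tilde p$, and put $u=F(x)-F(\tilde x)$. Then $\|u\|^2\le\langle u,p-\tilde p\rangle+(1-\mu)\|u\|^2$, so $\|u\|\le\|p-\tilde p\|/\mu$. This gives uniqueness and the Lipschitz bound.

The same bound holds with $\tau B$ in place of $B$, for $\tau\in[0,1]$. Suppose the equation for $\tau B$ is always solvable, with solution map $S_\tau$. The map $x\mapsto S_\tau(p+\epsilon BF(x))$ is a contraction when $\epsilon\|B\|(1+\|B\|/\mu)<1$. Its fixed point solves the equation for $(\tau+\epsilon)B$. Starting from $\tau=0$, finitely many steps reach $\tau=1$. ∎

The condition on $F$ holds whenever $F$ acts pointwise through nondecreasing 1-Lipschitz functions. In particular, $\sigma$ exists and is unique.

To verify the genericity claim of Section 4.1, let $a$ and $\tilde a$ differ only in coordinate $h$, and suppose $\sigma_h=\tilde\sigma_h=0$. Then $u=f_\infty(\sigma)-f_\infty(\tilde\sigma)$ is orthogonal to $a-\tilde a$. The inequality in the proof gives $u=0$. Hence $a_h-\tilde a_h=\sigma_h-\tilde\sigma_h=0$.

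**Existence and uniqueness.** Identify a stationary process $X$ with $X_0\in L^2(\mathcal F_0)$. The remote past is trivial, so $X_0=\mathbb EX_0+\sum_{h\geq 0}(N_{-h}X)_h$, an orthogonal sum. Thus $X\mapsto(\mathbb EX_0,N_0X)$ is an isometry onto the pairs consisting of a constant and a square-summable sequence in $L^2(\mathcal F_0)\ominus L^2(\mathcal F_{-1})$. Let $B$ act by $\bar m$ on the first component and by $M$ on the second. Then (4.1) reads $s=p+Bf(s)$, where $p$ corresponds to $(\bar s,\Theta_s\varepsilon_0)$. Lemma A.1 applies.

For part (a), we first establish three properties of the equilibrium and then show that they imply spanning.

**Lemma A.2.** *Under the hypotheses of Theorem 4.1, the following hold.*

*(P1) For every bounded centered $\chi$, the sequence $m(\chi):=(\mathbb E[\chi(e_0)\nu_h])_{h\ge0}$ lies in $\ell_R^2$.*

*(P2) For every such $\chi$ and every $j\ge1$, $\ \sup_n\sum_{h\ge0}\big(\mathbb E^n[\chi(e_{-j})\nu_h]\big)^2<\infty$.*

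*(P3) There are affine functions $L_h$, with slopes $\alpha_h\in[0,1]$, such that $\xi_h:=\nu_h-L_h(s_h)$ satisfies $\lim_n\mathbb E^n|\xi_h|=0$ for each $h\ge0$, and $\inf_h|\mathbb E\xi_h|>0$.*

*Proof.* *A stability bound.* Let $\mathcal L_r$ be the space of adapted processes $(X_t)_{t\ge0}$ with $\|X\|_r^2:=\sum_tr^{2t}\mathbb EX_t^2<\infty$. Put $d_0X:=(\mathbb E_0X_h)_{h\ge0}$, and $d_kX:=N_kX$ for $k\ge1$. Then $X_t=\sum_{k=0}^t(d_kX)_{t-k}$ and

$$\langle X,Y\rangle_r=\sum_{k\ge0}r^{2k}\,\mathbb E\langle d_kX,d_kY\rangle_r .$$

Define $\mathcal M$ by $d_k(\mathcal MX)=M\,d_kX$ for all $k$. For $r\in[1/R,R]$, it is bounded on $\mathcal L_r$ and inherits (A.3).

Let $Q$ denote multiplication by an adapted process with values in $[0,1]$. We claim that

$$X\in\mathcal L_{1/R},\quad X=p+\mathcal MQX\quad\Longrightarrow\quad\|X\|_r\le C\|p\|_r\qquad(1/R\le r\le R). \tag{A.4}$$

Indeed, if $p\in\mathcal L_r$, Lemma A.1 gives a solution in $\mathcal L_r\subset\mathcal L_{1/R}$ that obeys the bound. By uniqueness in $\mathcal L_{1/R}$, it equals $X$.

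The constant in (A.4) does not depend on the probability space. Conditioning on $\{e_0>n\}\in\mathcal F_0$ leaves $\mathbb E_k$ unchanged for $k\ge0$, and so leaves $\mathcal M$ unchanged. Hence (A.4) also holds under each $\mathbb P^n$, with the same constant.

From date zero onward, (4.1) gives

$$s=p+\mathcal M\nu,\qquad p_t:=p_t^-+\sum_{k=0}^t(\Theta_s\varepsilon_k)_{t-k}, \tag{A.5}$$

where $p^-:=(\mathbb E_{-1}s_t)_{t\ge0}-M(\mathbb E_{-1}\nu_t)_{t\ge0}$. To check this, apply $d_k$ to both sides. The process $p-ae_0$ is independent of $e_0$, and its second moments are bounded in $t$ by (A.1).

*(P1).* Adjoin an independent copy $\tilde e$ of $e_0$ to all the $\sigma$-fields. Let tildes denote the same functions of the shocks, evaluated with $e_0$ replaced by $\tilde e$. Then $\nu-\tilde\nu=Q(s-\tilde s)$, where $Q$ is a difference quotient of $f$. By (A.5),

$$s-\tilde s=a(e_0-\tilde e)+\mathcal MQ(s-\tilde s).$$

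The left side has bounded second moments, so it lies in $\mathcal L_{1/R}$. Since $a\in\ell_R^2$, (A.4) gives

$$\|\nu-\tilde\nu\|_R\le\|s-\tilde s\|_R<\infty. \tag{A.6}$$

Because $\tilde\nu$ is independent of $e_0$, we have $m_h(\chi)=\mathbb E[\chi(e_0)(\nu_h-\tilde\nu_h)]$. This proves (P1).

*(P2).* Now let tildes denote replacement of $e_{-j}$ instead. Then

$$s-\tilde s=(p^--\tilde p^-)+\mathcal MQ(s-\tilde s).$$

The term $p^--\tilde p^-$ is the conditional expectation of $(s-\tilde s)-M(\nu-\tilde\nu)$ given $\mathcal F_{-1}$ and $\tilde e$. By (A.6) and stationarity, it lies in $\mathcal L_1$. It is independent of $e_0$, so its norm is the same under every $\mathbb P^n$. By (A.4), $\sum_h\mathbb E^n(\nu_h-\tilde\nu_h)^2$ is bounded in $n$. Finally, $\mathbb E^n[\chi(e_{-j})\tilde\nu_h]=0$ by independence. This proves (P2).

*(P3).* Under $\mathbb P^n$ we have $e_0>0$, so positive homogeneity gives $e_0\sigma=ae_0+\mathcal Mf_\infty(e_0\sigma)$. Put $X:=s-e_0\sigma$. Subtracting from (A.5),

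$$X=(p-ae_0)+\mathcal M\big(f(s)-f_\infty(s)\big)+\mathcal MQX,$$

where $Q$ is now a difference quotient of $f_\infty$. The function $f-f_\infty$ is bounded. So (A.4) with $r=1/R$ yields $\sup_n\mathbb E^nX_h^2<\infty$ for each $h$.

Let $L_h:=L_+$ if $\sigma_h>0$, and $L_h:=L_-$ if $\sigma_h<0$. On the event $|X_h|\le e_0|\sigma_h|/2$, the index $s_h$ has the sign of $\sigma_h$ and $|s_h|\ge n|\sigma_h|/2$. There, $\xi_h\to0$ uniformly as $n\to\infty$.

On the complement, $|X_h|>n|\sigma_h|/2$ and $|s_h|\le3|X_h|$, so $|\xi_h|\le C(1+|X_h|)$. By the second-moment bound, this event contributes $O(1/n)$ to $\mathbb E^n|\xi_h|$. Finally, $\mathbb E\xi_h\in\{J_+,J_-\}$. ∎

**Lemma A.3.** *Let Assumption 2.1(iii) hold. Let $s$ and $\nu$ be stationary with $N_ts=\Theta_s\varepsilon_t+MN_t\nu$, where $M$ satisfies the conditions in Assumption 4.1(ii)–(iii). If (P1)–(P3) hold for some $R\in(1,1/\varrho)$, then the closed span $V$ of $\{v(g):g\in\mathcal G\}$ is $\ell^2$.*

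*Proof.* Set $t=0$. The functions $I_b$ span a dense subspace of the centered square-integrable functions of $e_0$, and $v$ is continuous. Hence $V$ contains $v(\varphi(e_0)\chi(e_{-j}))$ for all bounded centered $\varphi,\chi$ and all $j\ge1$.

Let $D:=\operatorname{diag}(\alpha_h)$. By Lemma A.1, $I-MD$ is invertible on $\ell^2$, and therefore so is $I-DM$.

Let $\mathcal X$ be the space of bounded centered $\chi$ with $\mathbb E[\chi(e_0)e_0]=0$, and put $V_0:=\{m(\chi):\chi\in\mathcal X\}$. For $\chi\in\mathcal X$ we have $\mathbb E[\chi(e_0)\varepsilon_0]=0$. As in (3.3),

$$\big(\mathbb E[\chi(e_0)s_h]\big)_{h\ge0}=Mm(\chi). \tag{A.7}$$

*Step 1: $V_0$ is infinite-dimensional.* Let $W\subset\ell^2$ be the space of sequences $(\mathbb E[\chi(e_0)\xi_h])_{h\ge0}$, with $\chi$ bounded and centered. For $\chi\in\mathcal X$, this sequence is $(I-DM)m(\chi)$. Hence $\dim W\le\dim V_0+1$.

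Taking $\chi=G_n-1$ shows that $(\mathbb E^n\xi_h-\mathbb E\xi_h)_h\in W$. By (P3), these sequences converge coordinatewise to $(-\mathbb E\xi_h)_h$, which is not in $\ell^2$. A finite-dimensional space of sequences is closed under coordinatewise limits. So $W$ is infinite-dimensional, and so is $V_0$.

*Step 2: orthogonality to $V$ implies orthogonality to shifts.* Let $\vartheta\perp V$, and define $u\in\ell^2$ by $(I-DM)'u=\vartheta$. Fix $j\ge1$ and $\chi\in\mathcal X$, and write $m=m(\chi)$. Put

$$g_n:=(G_n(e_0)-1)\,\chi(e_{-j}),\qquad v^n:=v(g_n)\in V.$$

Since $v_h^n=\mathbb E^n[\chi(e_{-j})\nu_h]-m_{h+j}$, the sequence $(v^n)$ is bounded in $\ell^2$ by (P2).

Since $\mathbb E_{-1}g_n=0$ and $\mathbb E[g_n\varepsilon_0]=0$, we have $\mathbb E[g_ns_h]=(Mv^n)_h$. By (A.7) and stationarity,

$$\big((I-DM)v^n\big)_h=\mathbb E[g_n\xi_h]=\mathbb E^n[\chi(e_{-j})\xi_h]-\big(m_{h+j}-\alpha_h(Mm)_{h+j}\big).$$

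The first term on the right tends to zero by (P3). A bounded sequence in $\ell^2$ that converges coordinatewise converges weakly. Also $\langle u,(I-DM)v^n\rangle=\langle\vartheta,v^n\rangle=0$ for every $n$. Passing to the limit,

$$(\mathcal Tm)_j:=\sum_{h\ge0}u_hm_{h+j}-\sum_{h\ge0}\alpha_hu_h(Mm)_{h+j}=0\qquad(j\ge1,\ m\in V_0). \tag{A.8}$$

*Step 3: $u=0$.* For $r\in(1,R)$, the formula in (A.8), taken for all $j\ge0$, defines a bounded operator $\mathcal T$ on $\ell_r^2$, because $\sum_h|u_h|r^{-h}<\infty$. By (A.1), $M-M^\infty$ is Hilbert–Schmidt on $\ell_r^2$. So $\mathcal T$ is a compact perturbation of the Toeplitz matrix $(\Phi_{l-j})_{j,l\ge0}$, where

$$\Phi_k:=u_k-\sum_{h\ge0}\alpha_hu_h\kappa_{k-h}\qquad(k\in\mathbb Z),$$

with $u_k=0$ for $k<0$. The series $\Phi(\zeta):=\sum_k\Phi_k\zeta^k$ is holomorphic on the annulus $\varrho<|\zeta|<1$. Under the isometry $x\mapsto(r^hx_h)_h$ from $\ell_r^2$ to $\ell^2$, the Toeplitz matrix has symbol $\Phi(\zeta/r)$ on $|\zeta|=1$.

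Suppose $\Phi\not\equiv0$. Its zeros are countable, so we can choose $r\in(1,R)$ such that none has modulus $1/r$. A Toeplitz operator on $\ell^2$ with a continuous, nowhere vanishing symbol is Fredholm (Böttcher and Silbermann, 1999, Chapter 1). Hence $\mathcal T$ is Fredholm. It remains Fredholm when its row $j=0$ is set to zero, since this is a rank-one change. By (P1) and (A.8), the kernel of the resulting operator contains $V_0$. This contradicts Step 1.

Thus $\Phi\equiv0$. The equations $\Phi_k=0$ for $k\ge0$ say that $u=(M^\infty)'Du$. Since $0\le\alpha_h\le1$, (A.2) gives

$$\|Du\|^2\le\langle Du,u\rangle=\langle M^\infty Du,Du\rangle\le(1-\mu)\|Du\|^2.$$

So $Du=0$, then $u=0$, and then $\vartheta=0$. ∎

Lemmas A.2 and A.3 prove part (a).

**Proof of part (b).** By (3.3), the conditions (3.2) for $g\in\mathcal G$ read

$$\big\langle\psi_{y,h}-(\mathcal A\Psi)'\gamma,\ v(g)\big\rangle=0.$$

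By part (a), they hold if and only if $\gamma=\gamma_h$. The condition for $g=e_t$ then reads

$$\theta_{y,h}+\langle\psi_{y,h},v(e_t)\rangle=\beta+\langle\gamma_h,\mathcal A\theta\rangle+\langle\gamma_h,\mathcal A\Psi v(e_t)\rangle .$$

The terms in $v(e_t)$ cancel, which leaves $\beta=\beta_h$. ∎

### A.2 Theorem 4.2

(a) A convex function lies above its asymptotes, and a concave function lies below them. So $J_\pm=0$ would force $\nu_t=L_\pm(s_t)$ almost surely. Both gaps are therefore nonzero, and Theorem 4.1 applies.

(b) Write $\nu_t=\alpha s_t+\text{const}$. If $s_t$ is nondegenerate, $\alpha$ is a difference quotient of $f$ and lies in $[0,1]$. Otherwise take $\alpha=0$. Then (4.1) gives

$$N_t\nu=\alpha(I-\alpha M)^{-1}\Theta_s\varepsilon_t,$$

so $v(g)=0$ on $\mathcal G$. Let $U$ be the span of the $d$ columns of this map and the paths $b$ of the policy shocks.

Suppose $\Delta\notin U$. Since $U$ is finite-dimensional, some finite truncation of $\Delta$ lies outside the corresponding truncation of $U$. So there is a finitely supported $u\perp U$ with $\langle u,\Delta\rangle=1$.

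Replace $\psi_{y,h}$ by $\psi_{y,h}+ku$, for any $k\in\mathbb R$. Since $N_t\nu\in U$, the same processes still satisfy (2.1). The policy-shock responses $\Psi b$, the prevailing rule, the system (4.1) and the operator $\mathcal A\Psi$ are unchanged. The required intervention is therefore still $\Delta$, and the counterfactual changes by $k$. This construction uses only that $N_t\nu$ lies in a fixed finite-dimensional space. ∎

### A.3 Theorem 5.1

Apply Lemma A.3 with the auxiliary choices $s\equiv0$, $\Theta_s=0$, $M=0$ and $L_h=0$. Replace $e_{-j}$ by an independent copy, as in Lemma A.2. Assumption 5.1(ii) then gives $|m_h(\chi)|\le C\varrho^h$. For $j\ge1$ it also gives $|\mathbb E^n[\chi(e_{-j})\nu_h]|\le C\varrho^{h+j}$, uniformly in $n$. So (P1) and (P2) hold for any $R\in(1,1/\varrho)$. Assumption 5.1(i) and (iii) give (P3) with $\xi_h=\nu_h$. This proves (a), and (b) follows as before. ∎

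**The example (5.1).** Put $\nu_t=z_t-x_t-\phi_\pi\pi_t$. Since $\phi_\pi>1$, the linear block has a unique stationary solution given $\nu$. It satisfies (2.1), and $\pi_t=\sum_{h\ge0}\varpi_h\mathbb E_t\nu_{t+h}$ with geometrically decaying coefficients $\varpi_h$. Direct calculation gives $1+\phi_\pi\varpi_0=1/k$, where $k:=1+\lambda\varsigma\phi_\pi$.

Let $\mathsf P$ be the transition operator of $x_t$ on $[\underline x,\infty)$. Then $\nu_t=\Lambda(x_t)$ is an equilibrium if $\Lambda$ is a fixed point of

$$(\mathcal S\Lambda)(x):=k\max\Big\{0,\ \underline z-x-\phi_\pi\sum_{h\ge1}\varpi_h\,\mathsf P^h\Lambda(x)\Big\}.$$

Put $\epsilon:=\underline z-\underline x$, $\ \bar\varpi:=\phi_\pi\sum_{h\ge1}|\varpi_h|$ and $p_\epsilon:=\mathbb P(e_t<\underline e+2\epsilon)$. Since $e_t$ is atomless, $4k\bar\varpi p_\epsilon\le1$ for small $\epsilon>0$.

Consider the nonnegative $2k$-Lipschitz functions on $[\underline x,\infty)$ that vanish on $[\underline x+2\epsilon,\infty)$. They form a complete metric space under the supremum norm, and each is bounded by $4k\epsilon$. The event $x_{t+h}<\underline x+2\epsilon$ requires $e_{t+h}<\underline e+2\epsilon$. So for $h\ge1$, applying $\mathsf P^h$ to such a function, or to a difference of two, multiplies its supremum norm and Lipschitz constant by at most $p_\epsilon$.

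It follows that the second argument of the maximum is at most $\underline x+2\epsilon-x$, and that $\mathcal S\Lambda$ is $(3k/2)$-Lipschitz. Thus $\mathcal S$ maps the space into itself. It is a contraction with factor $k\bar\varpi p_\epsilon\le1/4$.

The fixed point is Lipschitz and vanishes for large $x$, which gives Assumption 5.1(ii) and (iii). If $\nu_t=0$ almost surely, then $\pi_t=0$ and hence $x_t\ge\underline z$ almost surely. This is impossible, because $\underline x<\underline z$ is the essential infimum of $x_t$. So Assumption 5.1(i) holds too. ∎

### A.4 Theorem 6.1

Let $H_k$ be the orthonormal Hermite polynomials, and put $f_k:=\mathbb E[H_k(s_t)\max(s_t,0)]$. Integrating by parts twice gives

$$|f_{2i}|=\frac{(2i-3)!!}{\sqrt{2\pi\,(2i)!}}\ge C^{-i}\qquad(i\ge1),$$

with $(-1)!!=1$. Define $\Gamma(x):=\sum_j\psi_jx^j$ and $x_i:=\rho^{2i}$. Mehler's formula gives $\mathbb E[H_{2i}(s_t)y_t]=f_{2i}\Gamma(x_i)$. Hence

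$$\hat\Gamma_i:=\frac1{f_{2i}T}\sum_{t=1}^TH_{2i}(s_t)\,y_t$$

is unbiased for $\Gamma(x_i)$.

We have $y_t=Y(s_t)+\eta_t$, where $Y$ has mean zero and Lipschitz constant at most $1+(1-\rho)^{-1}$. So $\mathbb EY(s_t)^4\le C$. Gaussian hypercontractivity gives $\|H_k\|_{L^4}\le3^{k/2}$. At lag $l$, the autocorrelation of any square-integrable function of $s_t$ is at most $\rho^{|l|}$ in absolute value, and the same holds for $H_{2i}(s_t)\eta_t$. Therefore

$$\|\hat\Gamma_i-\Gamma(x_i)\|_{L^2}\le C^iT^{-1/2}.$$

Let $\hat P$ and $P$ be the polynomials of degree less than $K$ that interpolate $\hat\Gamma_i$ and $\Gamma(x_i)$, respectively, at $x_1,\dots,x_K$. Define $\hat\psi_j$ as the coefficient of $x^j$ in $\hat P$.

On the circle $|x|=x_K$ we have $|x-x_l|\le2x_l$. Also $|x_i-x_l|\ge(1-\rho^2)x_l$ for $i\ne l$. Each Lagrange basis polynomial is therefore bounded by $C^K$ on this circle, and there

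$$\|\hat P(x)-P(x)\|_{L^2}\le C^KT^{-1/2}.$$

On the same circle, Hermite's remainder formula gives

$$|\Gamma(x)-P(x)|=\frac1{2\pi}\Bigg|\oint_{|\zeta|=\rho}\ \prod_{l=1}^K\frac{x-x_l}{\zeta-x_l}\ \frac{\Gamma(\zeta)}{\zeta-x}\,d\zeta\Bigg|\le C^K\rho^{K(K+1)}.$$

Here we used $|\Gamma(\zeta)|\le(1-\rho^2)^{-1/2}$, and the fact that every denominator has modulus at least $\rho-\rho^2$.

Cauchy's formula for the coefficient of $x^j$, together with Minkowski's inequality, now yields

$$\|\hat\psi_j-\psi_j\|_{L^2}\le\rho^{-2jK}C^K\big(T^{-1/2}+\rho^{K^2}\big).$$

Take $K=\big\lceil\sqrt{\log T/(2\log(1/\rho))}\,\big\rceil$, so that $\rho^{K^2}\le T^{-1/2}$. ∎
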